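\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\tl}{\mathtt{1}}
\newcommand{\tO}{\mathtt{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\car}{\mathsf{c}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainprop}{Proposition}
\renewcommand{\themainprop}{\Alph{mainprop}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
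\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Binary block-counting functions under addition:\\ a sharp local limit theorem, uniform in the block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N^w(n)$ count the occurrences of a block $w$ of length $\ell\geq2$ in the binary expansion of $n$. Sobolewski proved that, for fixed $w$, the distribution of $N^w(n+t)-N^w(n)$ is Gaussian up to a local error $O_w((\log N)^2/N)$, where $N$ is the number of blocks of $\tl$s in $t$.

We determine the optimal error in $w$ and $t$ simultaneously. It is $O(\ell^{-1}v^{-1}+v^{-3/2})$ with an absolute constant, where $v$ is the variance, and we find $v$ up to an absolute factor. For each fixed $w$ the worst error has exact order $N^{-1}$, except for $\tO\tl$ and $\tl\tO$, where it has order $N^{-3/2}$. We also give a compound Poisson approximation which covers $t$ with few blocks. It shows that, for all but finitely many $w$, the analogue of Cusick's inequality holds for every $t$.
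\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Adding a fixed integer changes a binary expansion in a way that is hard to predict, since a carry can travel arbitrarily far. Much of the work on this subject was prompted by Cusick's conjecture on the binary sum of digits $\mathsf s$. It asserts that
\[
\dens\{n\in\N:\mathsf s(n+t)\geq\mathsf s(n)\}>1/2
\]
for all $t\in\N=\{0,1,\ldots\}$. Drmota, Kauers and Spiegelhofer \cite{DKS} proved this for almost all $t$, and Spiegelhofer and Wallner \cite{SW} for all $t$ whose number $N$ of maximal blocks of $\tl$s is large. A proof for every $t$ was recently given by Cheng \cite{Cheng}. Central limit theorems for $\mathsf s(n+t)-\mathsf s(n)$ are due to Emme and Hubert \cite{EH} and, in any base, to Hosten, Janvresse and de la Rue \cite{HJR}. A local limit theorem appears in \cite{SW}.

The same questions can be asked for the number $N^w(n)$ of occurrences of a block $w$ of length $\ell\geq 2$. Put
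\[
\delta^w_t(k)=\dens\{n\in\N:N^w(n+t)-N^w(n)=k\}.
\]
This is a probability distribution on $\Z$ with mean $0$. We denote its variance by $v=v_t^w$ and write $\varphi_v(k)=(2\pi v)^{-1/2}\exp(-k^2/(2v))$. Sobolewski \cite[Theorem 1.2]{Sob}, extending joint work with Spiegelhofer \cite{SS} on $w=\tl\tl$, proved that
\begin{equation}\label{eq:old}
\delta_t^w(k)=\varphi_v(k)+O_w\left(\frac{(\log N)^2}{N}\right)\qquad(N\to\infty).
\end{equation}
He also showed that $4^{1-\ell}N\leq v\leq3(\ell+2)2^{2-\ell}N$.

In this paper we find the true size of the error in \eqref{eq:old}, with $w$ allowed to vary. \emph{All constants, including those implied by $O$, $\ll$ and $\asymp$, are absolute unless a subscript indicates otherwise.} For $t\geq1$ let $b_1,\ldots,b_r$ be the lengths of the maximal blocks of equal digits in the binary expansion of $t$, and put
\[
H=H_\ell(t)=\sum_{i=1}^r\min\{b_i,\ell-1\}.
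\]
Thus $N\leq H\leq2(\ell-1)N$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for every block $w$ of length $\ell\geq2$, every $t\geq1$ and every $k\in\Z$ we have $v\asymp2^{-\ell}H$ and
\[
\delta_t^w(k)=\varphi_v(k)+O\left(\left(\frac1{\ell v}+\frac1{v^{3/2}}\right)\exp\left(-\frac{ck^2}{v+|k|}\right)\right).
\]
\end{theorem}

\begin{remark}
Along any sequence of pairs $(w,t)$, the distribution $\delta_t^w$ is therefore asymptotically normal if and only if $2^{-\ell}H\to\infty$. In that case Lemma \ref{lem:saddle} below gives $\delta_t^w(k)\sim\varphi_v(k)$ for $k=o(v^{2/3})$, whereas \eqref{eq:old} reaches only $|k|\ll_w\sqrt{N\log N}$.
\end{remark}

The next theorem shows that this bound is optimal, and gives the exact rate for each individual block. Let $\cE(w,t)=\sup_k|\delta_t^w(k)-\varphi_v(k)|$.

\begin{theorem}\label{thm:sharp}
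\begin{enumerate}
\item[(a)] There is a constant $V_0$ such that for all $\ell\geq2$ and $V\geq V_0$, with $w=\tl^\ell$, some $t$ satisfies $V\leq v\leq2V$ and $\cE(w,t)\gg\ell^{-1}v^{-1}+v^{-3/2}$.
\item[(b)] Fix $w$ of length at least $2$. For all large $N$, the supremum of $\cE(w,t)$ over $t$ with exactly $N$ maximal blocks of $\tl$s is $\asymp_wN^{-3/2}$ if $w\in\{\tO\tl,\tl\tO\}$, and $\asymp_wN^{-1}$ otherwise.
\end{enumerate}
\end{theorem}

A different main term removes $v^{-3/2}$ from the error and is informative for bounded $v$ as well. Let $p\leq\ell$ be the least period of $w$. Let $\cK$ be the cone of functions
\begin{equation}\label{eq:cone}
K_0(z)=a(\cosh z-1)+b\sum_{k\geq2}2^{-pk}(\cosh kz-1),\qquad a,b\geq0.
\end{equation}
Each of them is the cumulant generating function of a symmetric compound Poisson distribution $\pi_{a,b}$ on $\Z$.

\begin{theorem}\label{thm:poisson}
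For every $w$ of length $\ell\geq2$ and every $t\geq1$ there are $a,b\geq0$ such that $\pi_{a,b}$ has variance $v$ and
\[
\delta_t^w(k)=\pi_{a,b}(k)+O\left(\frac1{\ell(1+v)}\right)\qquad(k\in\Z).
\]
If $p\geq\ell/4$, we can take $b=0$. The main term is then $e^{-v}I_k(v)$, where $I_k$ is the modified Bessel function.
\end{theorem}

Sobolewski and Spiegelhofer \cite{SS} asked whether Cusick's inequality carries over to the block $\tl\tl$. The estimate behind Theorem \ref{thm:poisson} answers the corresponding question for all long blocks, with no condition on $t$.

\begin{theorem}\label{thm:cusick}
There are constants $\ell_0$ and $c>0$ such that for every $w$ of length at least $\ell_0$ and every $t\in\N$,
\[
\dens\{n\in\N:N^w(n+t)\geq N^w(n)\}\geq\frac12+\frac c{\sqrt{1+v}}.
\]
\end{theorem}

We have not computed $\ell_0$, and our argument does not decide this inequality for the finitely many shorter blocks.

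As in \cite{SW,SS,Sob}, we use Fourier inversion. There are four ingredients.
\begin{enumerate}
\item[(A)] The order of magnitude of the variance.
\item[(B)] A bound on the cumulant generating function in a disc of fixed radius.
\item[(C)] A Gaussian bound on the characteristic function, with the correct dependence on $\ell$.
\item[(D)] An approximation of the cumulant generating function by an element of $\cK$.
\end{enumerate}
For (B) we replace the matrices of size $2^{\ell-1}$ in \cite{Sob} by the transfer operator of the doubling map. This is a standard tool for sequential dynamical systems \cite{CR,DH}; see \cite{KL} for its use with rare events. The proof of (C) develops an idea from \cite[Section 8]{Sob}, where cancellation comes from a $2\times2$ submatrix with one exceptional entry. Geometric clusters of visits near a periodic point are also well known \cite{HV}. The new point in (D) is that occurrences of $w$ in $n$ and in $n+t$, although dependent, essentially either avoid each other or interlace. This is the source of the factor $1/\ell$.

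Section \ref{sec:notation} fixes notation. In Section \ref{sec:idea} we state (A)--(D) and deduce Theorems \ref{thm:main}, \ref{thm:poisson} and \ref{thm:cusick}. We prove (B) in Section \ref{sec:basic}, (C) and (A) in Section \ref{sec:upper}, and (D) in Section \ref{sec:poisson}. Section \ref{sec:third} contains the proof of Theorem \ref{thm:sharp}.

\section{Notation and terminology}\label{sec:notation}

We write $w=w_{\ell-1}\cdots w_0$ and $[w]_2=\sum_i2^iw_i$. The word $\overline w$ is obtained by exchanging $\tO$ and $\tl$. The number of possibly overlapping occurrences of $w$ in a word $x$ is $|x|_w$. Following \cite{Sob}, we compute $N^w(n)$ after placing $\ell-1$ zeros in front of the expansion of $n$. The digits of $t$ are $t_i$, with $t_i=0$ for $i<0$. A \emph{run} is a maximal block of equal digits. \emph{Window $j$} consists of the positions $j-1,\ldots,j-\ell$.

Let $\T=\R/\Z$, and let $\|u\|$ be the distance from $u$ to $\Z$. Integrals without limits are over $\T$. For a right-continuous step function $\psi$ on $\T$, let $\TV(\psi)$ be the sum of the absolute values of its jumps. Then $\|\psi-\int\psi\|_\infty\leq\TV(\psi)$. We put
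\[
\eps=2^{-\ell},\qquad I=\big[[w]_2\eps,([w]_2+1)\eps\big),\qquad\rho=1/12,
\]
and let $\chi$ be the indicator function of $I$ on $\T$. Finally,
\[
M(z)=\sum_{k\in\Z}\delta_t^w(k)e^{kz},\qquad\gamma(\theta)=M(\ii\theta),\qquad K=\log M,\qquad\kappa_r=\kappa_r(t)=K^{(r)}(0),
\]
where $K(0)=0$. In particular $\kappa_1=0$ and $\kappa_2=v$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Idea of the proof}\label{sec:idea}

The following propositions hold for all $w$ of length $\ell\geq2$ and all $t\geq1$.

\begin{mainprop}\label{A}
We have $v\asymp\eps H$.
\end{mainprop}

\begin{mainprop}\label{B}
The function $M$ is holomorphic for $|\re z|<\rho$. In the disc $|z|<\rho$ it has no zeros, and $K(z)\ll\eps H$.
\end{mainprop}

\begin{mainprop}\label{C}
For $|\theta|\leq\pi$ we have $|\gamma(\theta)|\leq\exp(-\eps H\theta^2/6000)$.
\end{mainprop}

\begin{mainprop}\label{D}
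There is a constant $\ell_1$ with the following property. If $\ell\geq\ell_1$, then $K$ extends holomorphically to the strip $|\re z|<\rho$, and there is $K_0\in\cK$ with $K_0''(0)=v$ such that
\[
K(z)-K_0(z)\ll(1+v)/\ell
\]
in this strip. If $p\geq\ell/4$, we can take $b=0$.
\end{mainprop}

Every $K_0\in\cK$ is even and satisfies $K_0^{(4)}(0)\geq K_0''(0)$. Cauchy's estimates therefore give
\begin{equation}\label{eq:cumulants}
\kappa_3\ll v/\ell,\qquad\kappa_4\geq v-Cv/\ell\qquad(v\geq1).
\end{equation}
For $\ell<\ell_1$ these bounds follow from Propositions \ref{A} and \ref{B} alone.

\begin{lemma}\label{lem:saddle}
There are constants $v_0\geq1$ and $c_0>0$ such that for $v\geq v_0$, $|k|\leq c_0v$ and $x=k/\sqrt v$,
\begin{equation}\label{eq:relative}
\log\frac{\delta_t^w(k)}{\varphi_v(k)}=\frac{\kappa_3}{6v^{3/2}}(x^3-3x)+O\left(\frac{1+x^4}v\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:zero}
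\frac{\delta_t^w(0)}{\varphi_v(0)}=1+\frac{\kappa_4}{8v^2}-\frac{5\kappa_3^2}{24v^3}+O(v^{-3/2}).
\end{equation}
\end{lemma}

\begin{proof}
The first five derivatives of $K$ are $O(v)$ for $|z|\leq\rho/2$. Fix a constant $0<\theta_0\leq\rho/4$ such that $|K''(z)-v|\leq v/2$ for $|z|\leq2\theta_0$. If $c_0\leq\theta_0/2$, there is a real $s$ with $K'(s)=k$ and $|s|\leq2|k|/v$. We have
\[
\delta_t^w(k)=\frac{e^{K(s)-ks}}{2\pi}\int_{-\pi}^\pi\frac{M(s+\ii\theta)}{M(s)}e^{-\ii k\theta}\,d\theta.
\]

Let $\theta_0\leq|\theta|\leq\pi$. Consider a half-disc with centre $\ii\theta$ and radius $\theta_0/2$ whose diameter lies on the imaginary axis. On the diameter $\log|M|\leq-cv$, by Propositions \ref{A} and \ref{C} and periodicity. On the arc $\log|M(z)|\leq K(\re z)\leq Cv$. Since $\log|M|$ is subharmonic,
\[
\log|M(s+\ii\theta)|\leq-(1-\omega)cv+\omega Cv,
\]
where $\omega\ll|s|$ is the harmonic measure of the arc seen from $s+\ii\theta$. Also $M(s)\geq1$ by Jensen's inequality. If $c_0$ is small enough, these $\theta$ thus contribute $O(e^{-cv})$ to the integral.

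For $|\theta|\leq\theta_0$ the integrand has modulus at most $e^{-v\theta^2/4}$. So we may restrict to $|\theta|\leq v^{-1/3}$ at the cost of $O(\exp(-v^{1/3}/4))$. There, with $k_r=K^{(r)}(s)$, the integrand equals
\[
e^{-k_2\theta^2/2}\left(1-\frac{\ii k_3\theta^3}6+\frac{k_4\theta^4}{24}-\frac{k_3^2\theta^6}{72}+O\big(v|\theta|^5+v^2|\theta|^7+v^3|\theta|^9\big)\right).
\]
Integration gives
\[
\delta_t^w(k)=\frac{e^{K(s)-ks}}{\sqrt{2\pi k_2}}\left(1+\frac{k_4}{8k_2^2}-\frac{5k_3^2}{24k_2^3}+O(v^{-3/2})\right).
\]
For $k=0$ we have $s=0$, which gives \eqref{eq:zero}. In general $s=k/v+O(k^2/v^2)$. Since $s$ is a critical point of $K(z)-kz$, replacing it by $k/v$ changes this function by $O(k^4/v^3)$. Hence
\[
K(s)-ks=-\frac{k^2}{2v}+\frac{\kappa_3k^3}{6v^3}+O\left(\frac{k^4}{v^3}\right),\qquad
\log\frac{k_2}v=\frac{\kappa_3k}{v^2}+O\left(\frac{k^2}{v^2}\right),
\]
and \eqref{eq:relative} follows.
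\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For real $|s|\leq\rho/2$ we have
\begin{equation}\label{eq:chernoff}
\delta_t^w(k)\leq e^{K(s)-ks}\leq e^{Cvs^2-ks}.
\end{equation}
If $v\leq v_0$, this gives $\delta_t^w(k)\ll e^{-\rho|k|/2}$. Both $\delta_t^w(k)$ and $\varphi_v(k)$ are then absorbed by the error term.

Let $v\geq v_0$. After decreasing $c_0$ and increasing $v_0$, we may assume that the right-hand side of \eqref{eq:relative} is at most $1+x^2/4$ in absolute value. From $|e^y-1|\leq|y|e^{|y|}$ we get
\[
\delta_t^w(k)-\varphi_v(k)\ll\big(|\kappa_3|v^{-2}+v^{-3/2}\big)e^{-x^2/8}\qquad(|k|\leq c_0v),
\]
and \eqref{eq:cumulants} gives the claim in this range. If $|k|>c_0v$, we take $|s|$ to be a small constant in \eqref{eq:chernoff}. Then both $\delta_t^w(k)$ and $\varphi_v(k)$ are $\ll e^{-2c|k|}\ll v^{-3/2}e^{-c|k|}$.
\end{proof}

This proof, together with \eqref{eq:relative} at $k=\lfloor\sqrt v\rfloor$, also shows that for large $v$
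\begin{equation}\label{eq:twosided}
\cE(w,t)\ll|\kappa_3|v^{-2}+v^{-3/2},\qquad|\kappa_3|v^{-2}\ll\cE(w,t)+v^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:poisson} and \ref{thm:cusick}]
The case $t=0$ of Theorem \ref{thm:cusick} is trivial, so let $t\geq1$. We claim that for a suitable $K_0\in\cK$ with $K_0''(0)=v$,
\begin{equation}\label{eq:charapprox}
\gamma(\theta)-e^{K_0(\ii\theta)}\ll\frac{1+v}\ell|\theta|^3e^{-cv\theta^2}\qquad(|\theta|\leq\pi).
\end{equation}
For $\ell\geq\ell_1$ take $K_0$ from Proposition \ref{D}. The difference $K-K_0$ vanishes to order $3$ at $0$, so it is $O((1+v)|\theta|^3/\ell)$ at $\ii\theta$. Now
\[
|e^K-e^{K_0}|\leq|e^K|\,|K-K_0|\,e^{|K-K_0|},
\]
and Proposition \ref{C} gives \eqref{eq:charapprox} once $\ell$ exceeds a suitable constant. For the remaining $\ell$ take $K_0=v(\cosh z-1)$. Both terms on the left of \eqref{eq:charapprox} are then at most $e^{-cv\theta^2}$ in modulus, and $K-K_0\ll v|z|^3$ for $|z|\leq\rho/2$. This proves the claim.

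Fourier inversion of \eqref{eq:charapprox} gives Theorem \ref{thm:poisson}. Next, the integral
\[
\frac1\pi\int_0^\pi\frac{\sin((k+1/2)\theta)}{\sin(\theta/2)}\,d\theta
\]
equals $1$ for integers $k\geq0$ and $-1$ for $k<0$. Since $K_0(\ii\theta)$ is real, \eqref{eq:charapprox} yields
\[
2\sum_{k\geq0}\delta_t^w(k)-1=\frac1\pi\int_0^\pi\frac{\im(e^{\ii\theta/2}\gamma(\theta))}{\sin(\theta/2)}\,d\theta
=\frac1\pi\int_0^\pi e^{K_0(\ii\theta)}\,d\theta+O\left(\frac1{\ell\sqrt{1+v}}\right).
\]
As $K_0(\ii\theta)\geq-v\theta^2/2$, the last integral is $\gg(1+v)^{-1/2}$. It dominates the error for large $\ell$, which proves Theorem \ref{thm:cusick}.
\end{proof}

\section{Basic properties and recurrences}\label{sec:basic}

\subsection{A model on the circle}

Like \cite{HJR}, we replace $n$ by a random sequence of digits. Let $(x_i)_{i\in\Z}$ be independent uniform bits, and let $\cF_j$ be generated by the $x_i$ with $i<j$. Put
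\[
U_j=\sum_{i<j}x_i2^{i-j},\qquad\tau_j=t/2^j,\qquad f_j(u)=\chi(u+\tau_j)-\chi(u).
\]
Each $U_j$ is uniform on $\T$, and $U_{j-1}=2U_j$ in $\T$. Let $X_j=f_j(U_j)$ for $j\geq\ell$ and $X_j=0$ for $j<\ell$. Define
\[
D_J=\sum_{j\leq J}X_j,\qquad D=\sum_jX_j,\qquad\lambda_j=\min\{\eps,\|\tau_j\|\},\qquad\lambda=\sum_{j\geq\ell}\lambda_j.
\]
Since $\int f_j=0$ and $\int|f_j|=2\lambda_j$, the sum $D$ is almost surely finite and has mean $0$.

To read this in terms of digits, define bits $y_i$ and carries $\car_i$ by
\[
\car_i=0\quad(i\leq0),\qquad y_i+2\car_{i+1}=x_i+t_i+\car_i.
\]
For $j\geq\ell$, the variable $X_j$ is almost surely the indicator that $y$ spells $w$ in window $j$, minus the same indicator for $x$.

The law of $D$ is $\delta_t^w$. Indeed, if $n$ and $n+t$ have expansions of equal length, which holds on a set of density $1$, then $N^w(n+t)-N^w(n)=\sum_{j\geq\ell}f_j(n/2^j)$. The partial sum over $j\leq J$ is periodic in $n$ and distributed as $D_J$. It differs from the full sum on a set of upper density at most $t2^{\ell-J}$. Letting $J\to\infty$, we see that $N^w(n+t)-N^w(n)$ lies in any given set $A\subset\Z$ with density $\PP(D\in A)$.

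\begin{lemma}\label{lem:lambda}
We have $\lambda\leq5\eps H$. For $j\geq2\ell$ we also have $(\ell-1)\lambda_j\leq\sum_{|n-j|<\ell}\lambda_n$.
\end{lemma}

\begin{proof}
Sorting the windows by their lowest position shows that $t$ is nonconstant in exactly $H$ windows $j\geq\ell$. These contribute at most $\eps H$ to $\lambda$. If window $j$ lies in a run with lowest position $a$, then $j\geq a+\ell$ and $\|\tau_j\|\leq2^{a-j}$. So each run contributes at most $2\eps$. Counting the infinite run of leading zeros, there are at most $H+1\leq2H$ runs.

For the second claim assume $\lambda_j>0$, and choose an integer $r\geq0$ with $1/4<2^r\|\tau_j\|\leq1/2$. Then $\|\tau_n\|\geq2^{j-n}\|\tau_j\|$ for all $n\geq j-r$. Hence $\lambda_n\geq\lambda_j$ for $j-r\leq n\leq\max\{j,j-r+\ell-2\}$. This range contains $\ell-1$ consecutive integers including $j$.
\end{proof}

\subsection{Recurrence relations}

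Let $\cL\psi(u)=\frac12\big(\psi(u/2)+\psi((u+1)/2)\big)$. This operator preserves integrals and does not increase the $L^1$ norm. It satisfies
\[
\TV(\cL\psi)\leq\tfrac12\TV(\psi),\qquad\E(\psi(U_j)\mid\cF_{j-1})=\cL\psi(U_{j-1}).
\]
For fixed $J$ define
\begin{equation}\label{eq:rec}
\Psi_J=1,\qquad\Psi_{j-1}=\cL(e^{zf_j}\Psi_j)\quad(\ell\leq j\leq J).
\end{equation}
Then $\E(e^{zD_J}\mid\cF_{\ell-1})=\Psi_{\ell-1}(U_{\ell-1})$, and so $M_J(z):=\E e^{zD_J}=\int\Psi_{\ell-1}$.

Put $\eta=\max|e^{\pm z}-1|$. Each of the sets $\{f_j=1\}$ and $\{f_j=-1\}$ is an arc or empty, so $\TV(e^{zf_j})\leq4\eta$. Consequently
\begin{align}
\TV\big(\cL(e^{zf_j}\psi)\big)&\leq\tfrac12e^{|\re z|}\TV(\psi)+2\eta\|\psi\|_\infty,\label{eq:LY}\\
\|\cL(e^{zf_j}\psi)-\cL\psi\|_1&\leq2\eta\lambda_j\|\psi\|_\infty.\label{eq:L1}
\end{align}

\begin{proof}[Proof of Proposition \ref{B}]
Let $|z|\leq\rho$, so that $\eta\leq1/11$ and $e^{|\re z|}\leq12/11$. Suppose that $\int\psi=1$ and $\TV(\psi)\leq1$. Then $\|\psi\|_\infty\leq2$. By \eqref{eq:L1}, the number $\mu=\int\cL(e^{zf_j}\psi)$ satisfies $|\mu-1|\leq4\lambda_j/11\leq1/11$. By \eqref{eq:LY}, $\TV(\cL(e^{zf_j}\psi))\leq10/11$. Hence $\cL(e^{zf_j}\psi)/\mu$ satisfies the same assumptions as $\psi$.

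Normalizing in this way at each step of \eqref{eq:rec}, we get $M_J=\prod_{j=\ell}^J\mu_j$, where the $\mu_j$ are holomorphic and $|\mu_j-1|\leq4\lambda_j/11$. So $M_J$ has a holomorphic logarithm which vanishes at $0$ and is $O(\lambda)$. In particular $M_J(\pm\rho)$ is bounded in $J$. By uniform integrability, $M_J\to M$ locally uniformly for $|\re z|<\rho$. Montel's theorem, applied to the logarithms, shows that $M=e^K$ in the disc, with
\begin{equation}\label{eq:Klambda}
K(z)\ll\lambda\qquad(|z|<\rho).
\end{equation}
Lemma \ref{lem:lambda} finishes the proof.
\end{proof}

\section{Upper bound on the characteristic function}\label{sec:upper}

We look for quadruples of digit sequences on which an alternating sum of the values of $D$ equals $\pm1$. Call a position $i\geq0$ \emph{good} if it is of one of the following types:
\begin{enumerate}
\item[(I)] $t_{i-1}=t_i$, and $t_i,\ldots,t_{i+\ell-2}$ are not all equal;
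\item[(II)] $t_{i-2}\neq t_{i-1}$.
\end{enumerate}
Consider a run of length $b$ in the expansion of $t$, with highest position $n$. Its highest $\min\{b-1,\ell-2\}$ positions have type (I), and $n+2$ has type (II). So there are at least $H/2$ good positions. We fix one type for each of them.

For a good position $i$ we define an event $E_i$ and a free bit $\alpha$. In both types we require $x_{i-2}=t_{i-2}$. In type (I) we require $x_{i-1}=t_{i-1}$ and let $\alpha=x_i$. In type (II) we require $x_i=t_i$ and let $\alpha=x_{i-1}$. Then $\car_i=t_i$ in type (I), and $\car_i=\alpha$ in type (II). In either case, whatever the lower digits are,
\[
y_i=\alpha,\qquad\car_{i+1}=t_i.
\]
Finally we require $y_{i+r}=w_r$ for $1\leq r\leq\ell-2$, which prescribes $x_{i+1},\ldots,x_{i+\ell-2}$. Thus $E_i$ fixes exactly $\ell$ digits of $x$. A second free bit is $\beta=x_{i+\ell-1}$.

\begin{lemma}\label{lem:quad}
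On $E_i$, fix all digits of $x$ except $\alpha$ and $\beta$. Then $X_j$ does not depend on $\beta$ for $j<i+\ell$, and does not depend on $\alpha$ for $j>i+\ell$. Moreover, $\sum_{\alpha,\beta}(-1)^{\alpha+\beta}X_{i+\ell}=\pm1$.
\end{lemma}

\begin{proof}
The first claim is clear, and the second holds because $\car_{i+1}$ is fixed. In window $i+\ell$, the sequence $y$ spells $w$ for exactly one pair $(\alpha,\beta)$. In type (II), the digits of $x$ in this window do not depend on $\alpha$. In type (I) we have $[t_{i+\ell-2}\cdots t_{i+1}]_2+t_i\not\equiv0\pmod{2^{\ell-2}}$. So $x$ and $y$ differ in one of the positions $i+1,\ldots,i+\ell-2$, and $x$ never spells $w$ in this window.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
Let $W_j=\E\big(\exp(\ii\theta\sum_{n>j}X_n)\mid\cF_j\big)$ and $m_j=\|W_j\|_\infty$. The sequence $m_j$ is nondecreasing, and $|\gamma(\theta)|\leq m_j\leq1$. Suppose that $[a,a+\ell)$ contains $g\geq1$ good positions, and put $b=a+2\ell-1$. We claim that
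\begin{equation}\label{eq:contraction}
m_{a-2}\leq e^{-\sigma/8}m_b,\qquad\text{where }\sigma=\tfrac1{48}g\eps|e^{\ii\theta}-1|^2\leq1.
\end{equation}
We may assume $m_b>0$. Fix the digits below position $a-2$, and take expectations over the others. Put
\[
Z=\exp\Big(\ii\theta\sum_{a-2<j\leq b}X_j\Big)\frac{W_b}{m_b},\qquad\mu=\E Z=\frac{W_{a-2}}{m_b}.
\]
Then $|Z|\leq1$. Let $i\in[a,a+\ell)$ be good. The event $E_i$ splits into quadruples indexed by $(\alpha,\beta)$, and Lemma \ref{lem:quad} gives $Z_{00}Z_{11}=e^{\pm\ii\theta}Z_{01}Z_{10}$ on each of them. Therefore
\[
|\mu|^2|e^{\ii\theta}-1|\leq|Z_{00}Z_{11}-\mu^2|+|Z_{01}Z_{10}-\mu^2|\leq\sum_{\alpha,\beta}|Z_{\alpha\beta}-\mu|.
\]
Let $R$ count those of the $g$ events $E_i$ which occur. Summing over all quadruples and all $i$, we get
\[
\tfrac14g\eps|\mu|^2|e^{\ii\theta}-1|\leq\E(R|Z-\mu|)\leq(\E R^2)^{1/2}(1-|\mu|^2)^{1/2}.
\]
For $1\leq s<\ell$, the event $E_{i+s}$ fixes at least $\min\{s,\ell-2\}$ digits above those fixed by $E_i$. Hence
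\[
\E R^2\leq g\eps\Big(1+2\sum_{s=1}^{\ell-1}2^{-\min\{s,\ell-2\}}\Big)=3g\eps.
\]
It follows that $1-|\mu|^2\geq\sigma|\mu|^4$. Treating $|\mu|^2\leq1/2$ and $|\mu|^2>1/2$ separately, we obtain $|\mu|^2\leq1-\sigma/4$. This proves \eqref{eq:contraction}.

For some residue class of $r$ modulo $3$, the intervals $[r\ell,(r+1)\ell)$ together contain at least $H/6$ good positions. The bounds \eqref{eq:contraction} for these intervals can be chained, since $a+2\ell-1\leq a+3\ell-2$. Using $|e^{\ii\theta}-1|\geq2|\theta|/\pi$, we get $|\gamma(\theta)|\leq\exp(-\eps H\theta^2/(576\pi^2))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Letting $\theta\to0$ in Proposition \ref{C} gives $v\geq\eps H/3000$. By \eqref{eq:Klambda} and Lemma \ref{lem:lambda}, $v\ll\lambda\leq5\eps H$. In particular $v\asymp\lambda$.
\end{proof}

\section{Compound Poisson approximation}\label{sec:poisson}

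In this section $|\re z|\leq\rho$ and $q=5/4$, so that $e^{|\re z|}\leq q$ and $\eta\leq3$. We will cut $D$ into sums of about $\ell/4$ consecutive terms, and we begin by studying one such sum.

\subsection{Short sums}

Let $u$ be uniform on $\T$, and let $\cG_k$ be generated by $2^ku\in\T$. For $m\leq\ell$ and arbitrary real $\sigma_i$, put
\[
g_i=\chi(2^iu+\sigma_i)-\chi(2^iu)\qquad(0\leq i<m).
\]
Note that $|e^{zg_i}|\leq q^{|g_i|}$ and $|e^{zg_i}-1|\leq3|g_i|$.

\begin{lemma}\label{lem:short}
For $0\leq i<k\leq m$ we have
\[
\E(|g_i|\mid\cG_k)\leq2^{1+i-k},\qquad\E\big(q^{|g_0|+\cdots+|g_{k-1}|}\mid\cG_k\big)\leq2.
\]
\end{lemma}

\begin{proof}
Given $\cG_k$, the point $2^iu$ is uniform on $2^{k-i}$ equally spaced points. A translate of $I$ contains at most one of them, which gives the first bound.

For the second, expand $\prod_{i<k}(1+|g_i|/4)$. Consider the sum of $\E(|g_{i_1}\cdots g_{i_r}|\mid\cG_k)$ over $i_1<\cdots<i_r<k$. Conditioning on $\cG_{i_2}$ and summing over $i_1$ costs a factor of at most $2$, and so does each later index. The total is at most $\sum_{r\geq0}(2/4)^r=2$.
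\end{proof}

The next lemma is the central step. The trivial bound for its error term is $O(m\eps)$.

\begin{lemma}\label{lem:key}
Let $1\leq m\leq\ell/4$ and $\tau\in\R$. Take $\sigma_i=2^i\tau$ and $S=\sum_{i<m}g_i$. Then there is $K_0\in\cK$ such that
\[
\E e^{zS}-1=K_0(z)+O(\eps)\qquad(|\re z|\leq\rho).
\]
If $p\geq\ell/4$, we can take $b=0$.
\end{lemma}

\begin{proof}
For $0\leq i<m$ let $A_i=\{2^iu\in I\}$ and $B_i=\{2^i(u+\tau)\in I\}$. If $A_i$ meets $A_k$ and $i\neq k$, then $|i-k|$ is a period of $w$; the same holds for the $B_i$. So if $p\geq\ell/4$, then $S\in\{0,\pm1\}$. Since $\E S=0$, we get $\E e^{zS}-1=\PP(S\neq0)(\cosh z-1)$.

From now on let $p<\ell/4$ and $Q=2^p-1$. Let $\alpha\in[0,1]$ be the number whose binary digits continue $w$ with period $p$. Then $\alpha\in Q^{-1}\Z$, it has exact period $p$ under doubling on $\T$, and $I_0:=I-\alpha\subset[-\eps,\eps]$.

\medskip
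\textbf{Step 1: two operations which cost $O(\eps)$.}
The first is cutting the sum. Write $S=S'+S''$, where $S'$ contains the terms with $i<n$. Telescoping away from the cut gives
\[
|e^{zS'}-1|\leq3\sum_{i<n}q^{n-1-i}|g_i|,\qquad|e^{zS''}-1|\leq3\sum_{k\geq n}q^{k-n}|g_k|.
\]
By Lemma \ref{lem:short}, $\E|g_ig_k|\leq4\eps2^{i-k}$. So the product of the two left-hand sides has expectation $\ll\eps\sum_{s\geq1}s(q/2)^s\ll\eps$. Thus
\[
\E e^{zS}-1=(\E e^{zS'}-1)+(\E e^{zS''}-1)+O(\eps).
\]
Here $S''$ is distributed as a sum of the same form as $S$, with parameters $m-n$ and $2^n\tau$.

The second operation is replacing $\tau$ by $\tau'$, where $2^{m-1}|\tau-\tau'|\leq2\eps$. We change the shifts $\sigma_i$ one at a time. The term $g_i$ changes on a $\cG_i$-measurable event of probability $O(2^{i-m}\eps)$. In $e^{zS}$, the factors with higher index contribute at most $q^{m-i}$. Those with lower index have conditional expectation at most $2$ in modulus, by Lemma \ref{lem:short}. Altogether $\E e^{zS}$ changes by $\ll\eps\sum_{i<m}(q/2)^{m-i}\ll\eps$.

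\medskip
\textbf{Step 2: reduction to two cases.}
Let $\tau'$ be a point of $(2^mQ)^{-1}\Z$ nearest to $\tau$. The spacing of this lattice exceeds $2^{-\ell/2}\geq4\eps$. Suppose that $u\in A_i\cap B_k$. Then $u$ is within $2^{-i}\eps$ of $(2^iQ)^{-1}\Z$, and $u+\tau$ is within $2^{-k}\eps$ of $(2^kQ)^{-1}\Z$. Subtracting, we find a lattice point within $2\eps$ of $\tau$, which must be $\tau'$. More precisely,
\begin{equation}\label{eq:resonance}
2^{\max\{i,k\}}Q\tau'\in\Z,\qquad2^{\min\{i,k\}}|\tau-\tau'|\leq2\eps.
\end{equation}
The conditions $2^iQ\tau'\in\Z$ and $2^i|\tau-\tau'|\leq2\eps$ are both monotone in $i$. Cut $[0,m)$ into at most three intervals on which neither changes its truth value. On an interval where one of them fails, \eqref{eq:resonance} shows that no $A_i$ meets any $B_k$. On an interval where both hold, we replace $\tau$ by $\tau'$. Since $\cK$ is closed under addition, Step 1 reduces the lemma to the following cases:
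\begin{enumerate}
\item[(i)] $A_i\cap B_k=\varnothing$ for all $i,k$;
\item[(ii)] $Q\tau\in\Z$.
\end{enumerate}

\textbf{Step 3: interlacing.}
We first note that for every $\xi\in\T$ the set
\begin{equation}\label{eq:interval}
\{0\leq i<m:2^i\xi\in I_0\bmod1\}
\end{equation}
consists of consecutive integers. Indeed, let $\zeta\in I_0$ and $2^n\zeta\in I_0+\Z$ with $0\leq n<m$. Since $|2^n\zeta|\leq1/8$, we have $2^n\zeta\in I_0$. By convexity, $I_0$ contains the intermediate multiples too.

For $r\in\Z/p\Z$ let $\alpha_r$ be the point of $Q^{-1}\Z/\Z$ with $2^r\alpha_r=\alpha$. These $p$ points are distinct, and
\[
A_i=\{2^i(u-\alpha_i)\in I_0\},\qquad B_k=\{2^k(u+\tau-\alpha_k)\in I_0\}.
\]
Suppose that $Q\tau\in\Z$ and $A_i$ meets $B_k$. Then $\|2^m(\alpha_i+\tau-\alpha_k)\|\leq2^{m+1}\eps<1/Q$. As $Q$ is odd, this forces $\alpha_k=\alpha_i+\tau$. The same argument with $\tau=0$ shows, in both cases (i) and (ii), that $A_i$ can meet $A_k$ only if $i\equiv k\pmod p$. The same then holds for $B_i$ and $B_k$.

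Let $R_r$ count the events $A_i$ with $i\equiv r$ which occur, and define $R'_r$ in the same way from the $B_i$. Then $S=\sum_rR_r'-\sum_rR_r$. In case (ii), \emph{match} $R_r$ with $R'_s$ whenever $\alpha_s=\alpha_r+\tau$. In case (i), match nothing. For each $u$, at most one $R_r$ and at most one $R'_s$ are nonzero, and if both are nonzero then they are matched.

A matched pair counts the elements of two residue classes modulo $p$ in the same set \eqref{eq:interval}, namely the one with $\xi=u-\alpha_r=u+\tau-\alpha_s$. Hence $|R'_s-R_r|\leq1$. It follows that for $k\geq2$
\begin{equation}\label{eq:unmatched}
\PP(S=k)=\sum_{R'_s\text{ unmatched}}\PP(R'_s=k),\qquad\PP(S=-k)=\sum_{R_r\text{ unmatched}}\PP(R_r=k).
\end{equation}
The two sums have the same number of terms, which is at most $p$.

\medskip
\textbf{Step 4: cluster sizes.}
The class $r$ has $n_r=m/p+O(1)$ elements in $[0,m)$. The events $A_i$ belonging to $k$ consecutive elements occur together with probability $\eps2^{-p(k-1)}$. Since \eqref{eq:interval} is an interval, we get
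\[
\E\max\{R_r-k+1,0\}=\max\{n_r-k+1,0\}\,\eps2^{-p(k-1)}\qquad(k\geq1).
\]
Taking second differences in $k$ gives
\[
\PP(R_r=k)=\eps2^{-p(k-1)}\left(\frac mp(1-2^{-p})^2+O(k)\right),
\]
and $R'_r$ has the same law as $R_r$. For $k\geq2$ we have $p2^{-p(k-1)}\leq2^{1-k}$. So \eqref{eq:unmatched} gives
\[
\PP(S=\pm k)=\tfrac12b\,2^{-pk}+O(\eps k2^{-k})\qquad(k\geq2),
\]
where $b\geq0$ depends neither on $k$ nor on the sign. From $\E S=0$ we now get $\PP(S=1)-\PP(S=-1)\ll\eps$. The lemma follows with $a=\PP(|S|=1)$.
\end{proof}

\subsection{Joining the short sums}

\begin{proof}[Proof of Proposition \ref{D}]
Let $\ell$ be large and $m=\lfloor\ell/4\rfloor$. Partition the integers $j\geq\ell$ into intervals $\cJ$ of length $m$. Put $S_\cJ=\sum_{j\in\cJ}X_j$ and $\lambda_\cJ=\max_{j\in\cJ}\lambda_j$. Only $O(1)$ intervals contain some $j<2\ell$, and each integer is within $\ell$ of $O(1)$ intervals. So Lemma \ref{lem:lambda} gives
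\begin{equation}\label{eq:summax}
\sum_\cJ\lambda_\cJ\ll\eps+\lambda/\ell\ll(1+v)/\ell.
\end{equation}

Call a step function $\psi$ \emph{admissible} if
\[
\int\psi=1,\qquad\|\psi\|_\infty\leq3,\qquad\TV(\psi)\leq100,\qquad\|\psi-1\|_1\leq200\cdot2^{-m}.
\]
For such $\psi$ and $0\leq i\leq m$ we have
\begin{equation}\label{eq:mixing}
\cL^i|\psi-1|\leq\|\psi-1\|_1+2^{-i}\TV(\psi)\leq300\cdot2^{-i}.
\end{equation}
Let $n=\max\cJ$. With $u=U_n$ and $\tau=\tau_n$ we have $g_i=X_{n-i}$, so $S_\cJ$ is the sum $S$ of Lemma \ref{lem:key}. Start from an admissible $\psi_0=\psi$ and put $\psi_{i+1}=\cL(e^{zf_{n-i}}\psi_i)$. Then
\[
\psi_i(2^iu)=\E\big(e^{z(g_0+\cdots+g_{i-1})}\psi(u)\mid\cG_i\big).
\]
Let $\mu=\int\psi_m=\E(e^{zS}\psi(u))$.

We check that $\psi_m/\mu$ is admissible. Lemma \ref{lem:short} gives $\|\psi_i\|_\infty\leq6$. By \eqref{eq:LY}, $\TV(\psi_{i+1})\leq\frac58\TV(\psi_i)+36$, and so $\TV(\psi_m)\leq96+100(5/8)^m$. By \eqref{eq:L1},
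\[
|\mu-1|\leq36m\lambda_\cJ,\qquad\|\psi_m-1\|_1\leq100\cdot2^{-m}+36m\eps.
\]
Writing $\psi=1+(\psi-1)$ and using Lemma \ref{lem:short} and \eqref{eq:mixing}, we get $\|\psi_m\|_\infty\leq2+300(q/2)^m$. Since $\eps\leq2^{-4m}$, these bounds imply admissibility for large $\ell$.

Next we compare $\mu$ with $\E e^{zS}$. By telescoping and \eqref{eq:mixing},
\[
|\mu-\E e^{zS}|=\big|\E\big((e^{zS}-1)(\psi(u)-1)\big)\big|\leq3\sum_{i<m}q^i\int|f_{n-i}|\,\cL^i|\psi-1|\ll\lambda_\cJ.
\]
Also $|\mu-1|^2\ll m^2\eps\lambda_\cJ\ll\lambda_\cJ$. Hence $\log\mu=\E e^{zS}-1+O(\lambda_\cJ)$.

If $\lambda_\cJ=\eps$, Lemma \ref{lem:key} now gives
\begin{equation}\label{eq:logmu}
\log\mu=K_\cJ(z)+O(\lambda_\cJ),
\end{equation}
where $K_\cJ\in\cK$ does not depend on $\psi$. Otherwise $\|\tau_j\|<\eps$ throughout $\cJ$. The $\lambda_j$ with $j\in\cJ$ then form a geometric progression with ratio $1/2$, so their sum is at most $2\lambda_\cJ$. Telescoping and Lemma \ref{lem:short} give $\E e^{zS}-1\ll\lambda_\cJ$, and \eqref{eq:logmu} holds with $K_\cJ=0$. This second case covers all but finitely many $\cJ$.

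Run the recurrence \eqref{eq:rec} one interval at a time, starting from the admissible function $1$, with $J$ the right endpoint of an interval. By \eqref{eq:summax} and \eqref{eq:logmu}, for large $J$ the function $M_J$ has a holomorphic logarithm equal to $K_1+O((1+v)/\ell)$, where $K_1=\sum_\cJ K_\cJ\in\cK$. By Montel's theorem the same is true of $M$.

It remains to match the variance. Cauchy's estimate gives $K_1''(0)=v+O((1+v)/\ell)$. Every $F\in\cK$ satisfies $F(z)\ll F''(0)$ in the strip. So we can take $K_0=vK_1/K_1''(0)$, or $K_0=v(\cosh z-1)$ if $K_1=0$.
\end{proof}

\section{Third moments and optimality}\label{sec:third}

By \eqref{eq:twosided}, we need integers $t$ with large $|\kappa_3(t)|$. We obtain them by repeating a fixed pattern.

\begin{lemma}\label{lem:add}
Let $t',t''\geq1$ and $2^{\ell-1}\mid t''$. Then for each $r$ we have $\kappa_r(t'+2^Lt'')\to\kappa_r(t')+\kappa_r(t'')$ as $L\to\infty$.
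\end{lemma}

\begin{proof}
With probability tending to $1$, adding $t'$ changes only digits below position $L-\ell$. In that case $D$ is the sum of the variable $D_L$ for $t'$ and the variable $D$ for $2^Lt''$. The former depends only on digits below position $L$. The latter depends only on the other digits and has law $\delta_{t''}^w$. So the laws converge to $\delta_{t'}^w*\delta_{t''}^w$. Since $H$ stays bounded, Proposition \ref{B} gives uniform exponential moments, and all moments converge.
\end{proof}

\begin{lemma}\label{lem:ones}
For $w=\tl^\ell$ and $r=2^{1-\ell}$ we have $\kappa_3(2^{\ell-1})=-6r(4-(\ell+2)r)\leq-24\eps$.
\end{lemma}

\begin{proof}
Let $a\leq\ell-1$ be the number of consecutive $\tl$s of $x$ directly below position $\ell-1$, counting only nonnegative positions. Let $b$ be the number directly above it, and put $G=\max\{a+b+2-\ell,0\}$. If $x_{\ell-1}=0$, then $D=G':=G-\max\{b+1-\ell,0\}$. If $x_{\ell-1}=1$, then $D=B-G$, where $B$ indicates that the carry creates a new occurrence. This variable is independent of $G$ and has mean $r$. Hence
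\[
2\kappa_3=\E G'^3-\E G^3+3r(\E G^2-\E G)+r.
\]
Counting windows gives $\E G=(\ell+1)r$. Conditionally on $G>0$, the variable $G$ is geometric with parameter $1/2$, so $\E G^2=3\E G$.

We have $G=G'$ unless $b\geq\ell-1$, which has probability $r$. Given this event, $G'=a+1$ and $G=a+1+b'$, where $b'$ is independent of $a$ and has first three moments $1,3,13$. From $\PP(a\geq k)=2^{-k}$ for $k<\ell$ we get $\E(a+1)=2-r$ and $\E(a+1)^2=6-(2\ell+3)r$. Therefore $\E G^3-\E G'^3=r(49-(6\ell+18)r)$, and the formula follows. The inequality holds because $(\ell+2)r\leq2$.
\end{proof}

For a general block we argue indirectly, using the following observation.

\begin{lemma}\label{lem:words}
If $w\notin\{\tO\tl,\tl\tO\}$, then $|x|_w-|x|_{\overline w}$ is unbounded as $x$ runs over all finite words.
\end{lemma}

\begin{proof}
By symmetry, assume that $w$ begins with $\tO$. It suffices to find a periodic sequence containing $w$ but not $\overline w$.

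If $w$ ends with $\tO$, repeat $\tO^\ell w$. An occurrence of $\overline w$ would have to lie strictly inside one copy of $w$, which is impossible. If $w$ ends with $\tl$ and contains $\tl\tO$, repeat $\tO^\ell w\tl^\ell$. An occurrence of $\overline w$ would either lie strictly inside a copy of $w$ or have the form $\tl^a\tO^b$, and both are impossible. Finally, let $w=\tO^a\tl^b$. Repeat $w$ if $a\neq b$, and repeat $w\tO\tl$ if $a=b\geq2$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $w\notin\{\tO\tl,\tl\tO\}$, then $\kappa_3(t)\neq0$ for some positive multiple $t$ of $2^{\ell-1}$.
\end{lemma}

\begin{proof}
We use Gordin's martingale decomposition \cite{Gordin}. Put
\[
g=\sum_{s=1}^{\ell-1}\cL^s(\chi-\eps),\qquad h(u)=\chi(u)-\eps+g(u)-g(2u).
\]
The function $h$ is constant on each \emph{cell} $[a\eps,(a+1)\eps)$, $a\in\Z$. Since $\cL^\ell\chi=\eps$, we have $\cL h=0$, that is, $h(u+1/2)=-h(u)$.

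Let $2^{\ell-1}\mid t$ and $\Delta_j=h(U_j+\tau_j)-h(U_j)$, which vanishes for $j<\ell$. The terms involving $g$ telescope, so $D=\sum_j\Delta_j$ in $L^3$. Flipping $x_{j-1}$ changes the sign of $\Delta_j$ and preserves the earlier terms. Therefore
\begin{equation}\label{eq:k23}
\kappa_2(t)=\sum_{j\in\Z}V(t/2^j),\qquad\kappa_3(t)=3\sum_{j\in\Z}\sum_{s\geq1}P_s(t/2^j),
\end{equation}
where, with $G_\tau(u)=(h(u+\tau)-h(u))^2$,
\[
V(\tau)=\int G_\tau,\qquad P_s(\tau)=\int G_\tau(u)\big(h(2^s(u+\tau))-h(2^su)\big)\,du.
\]
These functions are $1$-periodic, Lipschitz and $O_w(\|\tau\|)$, and $V$ is linear on each cell. Also $P_s(\tau)=0$ when $2^s\tau\in\Z$. So the right-hand sides of \eqref{eq:k23} converge absolutely when $t$ is replaced by any dyadic rational $\xi\geq0$, and they are invariant under $\xi\mapsto2\xi$.

Let $\tau\notin\eps\Z$. The jumps of $G_\tau$ at the points of $\eps\Z-\tau$ add up to $V'(\tau)$. Its other jumps lie at points of $\eps\Z$ and add up to $-V'(\tau)$. Integration by parts gives
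\begin{equation}\label{eq:Ps}
P_s(\tau)=2^{-s}V'(\tau)F(2^s\tau)\quad(s\geq\ell),\qquad\text{where }F(y)=\int_0^y(h(u)-h(-u))\,du.
\end{equation}
The function $F$ is $1$-periodic and Lipschitz, and it vanishes on $\Z$.

Consider the function
\[
\Upsilon(\xi)=\sum_{j\geq1}\big(V((\xi+1)/2^j)-V(\xi/2^j)\big)\qquad(0\leq\xi\leq1).
\]
It is continuous and linear on each cell, with $\Upsilon(0)=\kappa_2(2^{\ell-1})>0$ and $\Upsilon(1)=0$. So it has nonzero slope $\sigma$ on the interior $\mathcal C$ of some cell.

Suppose that the lemma is false. Then the second sum in \eqref{eq:k23} vanishes at all dyadic rationals $\xi\geq0$. Comparing $\xi+1$ with $\xi$, we get for all dyadic $\xi\in\mathcal C$
\[
\sum_{j\geq1}\sum_{s\geq1}\big(P_s((\xi+1)/2^j)-P_s(\xi/2^j)\big)=0.
\]
The values $V'(\xi/2^j)$ and $V'((\xi+1)/2^j)$ are constant on $\mathcal C$. By \eqref{eq:Ps}, each summand is thus Lipschitz on $\mathcal C$ with constant $O_w(2^{-j})$. So the terms with $s<j+\ell$ add up to a Lipschitz function. By \eqref{eq:Ps} again, the other terms add up to $\sigma\sum_{r\geq\ell}2^{-r}F(2^r\xi)$. Using continuity and rescaling $\mathcal C$, we conclude that
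\[
T(y)=\sum_{r\geq0}2^{-r}F(2^ry)
\]
is Lipschitz on $[0,1]$.

Take any word $x$ of length $n$, and the dyadic interval of those $y$ whose digits begin with $x$. The terms of $T$ with $r\geq n$ vanish at its endpoints. So the difference quotient of $T$ over this interval is the average of
\[
\sum_{r<n}\big(h(2^ry)-h(-2^ry)\big)=\sum_{r<n}\big(\chi(2^ry)-\chi(-2^ry)\big)+O_w(1).
\]
For almost all $y$ in the interval this equals $|x|_w-|x|_{\overline w}+O_w(1)$. Hence $|x|_w-|x|_{\overline w}$ is bounded, contradicting Lemma \ref{lem:words}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) By Proposition \ref{A}, $\kappa_2(2^{\ell-1})\asymp\ell\eps\leq1$. For large $V$ we can choose $n$ with $V<n\kappa_2(2^{\ell-1})<2V$. Let $t$ consist of $n$ widely separated copies of $2^{\ell-1}$. Lemmas \ref{lem:add} and \ref{lem:ones} give $V\leq v\leq2V$ and $|\kappa_3|\gg v/\ell$. By \eqref{eq:twosided},
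\[
\frac1{\ell v}\ll\cE(w,t)+v^{-3/2}.
\]
If $\ell$ exceeds a suitable constant, then \eqref{eq:cumulants} and \eqref{eq:zero} give $\cE(w,t)\gg v^{-3/2}$ for large $v$, and the claim follows. For the remaining $\ell$, the term $v^{-3/2}$ is negligible compared with $1/(\ell v)$ once $V_0$ is large.

(b) Here $v\asymp_wN$. First let $w\notin\{\tO\tl,\tl\tO\}$. The upper bound follows from Theorem \ref{thm:main}. For the lower bound take the integer from Lemma \ref{lem:nonzero}, and suppose that it has $N_0$ blocks of $\tl$s. Join $\lfloor N/N_0\rfloor$ widely separated copies of it, and add fewer than $N_0$ copies of $2^{\ell-1}$ to reach exactly $N$ blocks. Lemma \ref{lem:add} gives $|\kappa_3|\gg_wN$, and \eqref{eq:twosided} gives $\cE(w,t)\gg_w1/N$.

It remains to treat $\tO\tl$ and $\tl\tO$. We indicate the block by a superscript. The substitution $U_J\mapsto-U_J-\tau_J$ shows that $M^{\tl\tO}(z)=M^{\tO\tl}(-z)$; this symmetry is also in \cite[Proposition 4.3]{Sob}. By telescoping, $D^{\tO\tl}-D^{\tl\tO}=y_0-x_0$, which is a function of $U_1$. The proof of Proposition \ref{B} shows that for $|z|<\rho$
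\[
\E\big(e^{zD_J^{\tl\tO}}\mid\cF_1\big)=M_J^{\tl\tO}(z)\psi(U_1),\qquad\text{with }\int\psi=1\text{ and }\|\psi\|_\infty\leq2.
\]
Multiply by $e^{z(y_0-x_0)}$, take expectations and let $J\to\infty$. This gives $|M^{\tO\tl}(z)/M^{\tl\tO}(z)-1|\leq2/11$. So $K(z)-K(-z)\ll1$ in the disc, and $\kappa_3\ll1$ for all $t$. By \eqref{eq:twosided}, $\cE(w,t)\ll N^{-3/2}$.

For the lower bound consider $t=2$. Let $\beta$ be the digit directly above the lowest zero among $x_1,x_2,\ldots$. Then $D^{\tO\tl}$ equals $1-x_0-\beta$ if $x_1=0$, and $x_0-\beta$ if $x_1=1$. So it takes the values $0,1,-1$ with probabilities $1/2,1/4,1/4$, and $\kappa_4(2)=-1/4$. For $N$ widely separated copies of $2$, Lemma \ref{lem:add} gives $\kappa_4\leq-N/5$. Now \eqref{eq:zero} yields $\cE(w,t)\gg N^{-3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cheng}
K. Cheng, \emph{A first-exit proof of Cusick's sum-of-digits conjecture}, preprint, 2026, arXiv:2606.23398.

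\bibitem{CR}
J.-P. Conze and A. Raugi, \emph{Limit theorems for sequential expanding dynamical systems on $[0,1]$}, Contemp. Math. \textbf{430} (2007), 89--121.

\bibitem{DH}
D. Dolgopyat and Y. Hafouta, \emph{Local limit theorems for expanding maps}, preprint, 2024, arXiv:2407.08690.

\bibitem{DKS}
M. Drmota, M. Kauers, and L. Spiegelhofer, \emph{On a conjecture of Cusick concerning the sum of digits of $n$ and $n+t$}, SIAM J. Discrete Math. \textbf{30} (2016), 621--649.

\bibitem{EH}
J. Emme and P. Hubert, \emph{Central limit theorem for probability measures defined by sum-of-digits function in base 2}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 757--780.

\bibitem{Gordin}
M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{HV}
N. Haydn and S. Vaienti, \emph{The compound Poisson distribution and return times in dynamical systems}, Probab. Theory Related Fields \textbf{144} (2009), 517--542.

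\bibitem{HJR}
Y. Hosten, \'E. Janvresse, and T. de la Rue, \emph{A central limit theorem for the variation of the sum of digits}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 1125--1149.

\bibitem{KL}
G. Keller and C. Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

\bibitem{Sob}
B. Sobolewski, \emph{On the behavior of binary block-counting functions under addition}, preprint, 2024, arXiv:2412.15851.

\bibitem{SS}
B. Sobolewski and L. Spiegelhofer, \emph{Block occurrences in the binary expansion}, preprint, 2023, arXiv:2309.00142.

\bibitem{SW}
L. Spiegelhofer and M. Wallner, \emph{The binary digits of $n+t$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1--31.

\end{thebibliography}

\end{document}
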